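\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\uni}{\mathbf{1}}
\newcommand{\huni}{\widehat{\mathbf{1}}}
\newcommand{\HOM}{\mathsf{Hom}}
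\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Proof}{{\sl Proof.}\quad}
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Curvature and Tannaka Duality for Stable Infinity-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a symmetric monoidal stable infinity-category over a field of characteristic zero which has a compact unit and is generated by dualizable objects. We prove that it is the category of quasi-coherent complexes on a derived stack if and only if its generators are Schur-finite and have nilpotent curvature classes. The same condition characterizes the categories with a faithful fiber functor, and the full tensor subcategories of Iwanari's fine infinity-categories. Schur-finiteness alone is not sufficient.
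\end{abstract}

\maketitle

\section{Introduction}

Deligne gave two internal criteria for an abelian tensor category of characteristic zero to come from geometry. If every object is killed by an exterior power, the category is Tannakian \cite{D1}. If every object is {\it Schur-finite}, that is, killed by some Schur functor $\Sch_\lambda$, then it is super-Tannakian \cite{D2}. Iwanari \cite{I} found a counterpart of the first criterion for stable $\infty$-categories which uses neither a $t$-structure nor a fiber functor.

To state it, fix a field $k$ of characteristic zero. We call a $k$-linear presentably symmetric monoidal stable $\infty$-category {\it rigid} if its unit is compact and it is generated by dualizable objects. An object $X$ is wedge-finite if $\wedge^{d+1}X\simeq 0$ and $\wedge^dX$ is invertible for some $d$, and a rigid $\infty$-category is {\it fine} if it is generated by wedge-finite objects. By \cite[Theorem 1.5]{I}, the fine $\infty$-categories are exactly the $\infty$-categories $\QC([\Spec A/G])$, where $A$ is a commutative differential graded algebra and $G$ is pro-reductive.

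Wedge-finiteness is not preserved by cones, and a rigid subcategory of a fine $\infty$-category need not be fine. In this paper we drop the restriction to quotient stacks and determine {\it all} rigid $\infty$-categories of the form $\QC(\XX)$. Deligne's second criterion suggests that the answer should be Schur-finiteness. That is false. There is exactly one further obstruction, and it appears where the rank of an object jumps.

Let $\Bbbk=k[u^{\pm1}]$ with $u$ in degree $2$. For a pair $\rho=(m|n)$ of natural numbers put $W_\rho=\Bbbk^m\oplus\Bbbk[1]^n$. The odd part of the Lie superalgebra of $\GL(m|n)$ consists of pairs of matrices $(x,y)$, and the cohomology ring of $\GL(m|n)$ is generated by classes $c_i=\tr((xy)^i)$ of degree $2i$, $i\geq1$.

\begin{Definition}\label{defcurv}
Let $X$ be a dualizable Schur-finite object of a rigid $\infty$-category $\CCC$. Let $\SSS_\rho(X)$ be the full subcategory of those commutative $\Bbbk$-algebras $B$ in $\CCC$ for which the $B$-module $B\otimes X$ is equivalent to $B\otimes_\Bbbk W_\rho$. Put
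\[
\Lambda_\rho(X)=\varprojlim_{B\in\SSS_\rho(X)}\HOM(\uni,B).
\]
Over these algebras $X$ is a $\GL(m|n)$-bundle. The pullbacks of the $c_i$ are elements $c_i^\rho(X)\in\pi_{-2i}\Lambda_\rho(X)$, called the {\it curvature classes} of $X$ (see Section~\ref{classes}). We say that $X$ is {\it tame} if all of them are nilpotent.
\end{Definition}

\begin{Remark}
The ring $\Lambda_\rho(X)$ is the ring of functions on the formal neighborhood of the locus where $X$ has rank $\rho$ (Proposition~\ref{formal}). It vanishes for almost all $\rho$, and only $i\le\min(m,n)$ matters, so tameness concerns finitely many elements. The name reflects the fact that $xy$ measures the failure of an odd operator to be a differential.
\end{Remark}

\begin{Definition}
A rigid $\infty$-category is {\it subfine} if it is generated by a set of tame objects.
\end{Definition}

\begin{Theorem}[Characterization theorem]\label{main}
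For a rigid $\infty$-category $\CCC$ over $k$, the following are equivalent.
\begin{enumerate}
\item $\CCC$ is subfine.
\item There is a fully faithful tensor functor $\CCC\to\QC([\Spec R/\TT])$, where $R\in\CAlg_k$ and $\TT$ is a product of copies of $\mathbb{G}_m$.
\item There is a fully faithful tensor functor from $\CCC$ to a fine $\infty$-category.
\item There is a faithful tensor functor $\CCC\to\Mod_R$ for some $R\in\CAlg_k$.
\item $\CCC\simeq\QC(\XX)$ for a derived stack $\XX$.
\item $\CCC\simeq\QC(\XX)$ for an arbitrary prestack $\XX$.
\end{enumerate}
In this case every dualizable object of $\CCC$ is tame. If moreover $\CCC$ has a finite set of generators, one can take $\TT$ of finite rank in {\rm (2)}, and $\XX$ a derived algebraic stack in {\rm (5)}.
\end{Theorem}

Derived stacks are understood as in \cite{I}; in particular, the algebras need not be connective. By (6), no larger class of stacks on $\CAlg_k$ produces further rigid $\infty$-categories. No Noetherian or finite generation hypothesis is imposed. Like \cite{I}, we do use characteristic zero, compactness of the unit and dualizable generators throughout. The next result places the new class among the known ones.

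\begin{Theorem}\label{examples}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Let $mn>0$. The rigid $\infty$-category $\Ind D^b(\rep\GL(m|n))$ has only Schur-finite dualizable objects, but it is not $\QC(\XX)$ for any prestack $\XX$.
\item There are subfine $\infty$-categories which are not fine.
\item For every quasi-compact quasi-separated $k$-scheme $Y$, $\QC(Y)$ is a full tensor subcategory of the $\infty$-category of graded modules over a $\ZZ^r$-graded commutative differential graded algebra, for some $r$.
\end{enumerate}
\end{Theorem}

Call an object {\it cellular} if it lies in the thick subcategory generated by the unit. A splitting principle shows that a tame object becomes cellular after a base change which is faithful up to nilpotents. This is not enough for Theorem~\ref{main}, because orders of nilpotence accumulate when there are infinitely many generators. The main step is to replace such a base change by a fully faithful one.

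\begin{Theorem}\label{oneobject}
A dualizable object $X$ of a rigid $\infty$-category $\CCC$ is tame if and only if, for some $r$, there is a $\ZZ^r$-graded commutative algebra $A$ in $\CCC$ with $A_0\simeq\uni$ such that $A\otimes X$ is cellular as an ungraded $A$-module.
\end{Theorem}

We turn to related work. Apart from \cite{I}, the closest result is due to Hyslop \cite{H}, building on Barthel--Hyslop--Ramzi \cite{BHR}: if all dualizable objects are Schur-finite, there are enough tensor functors to modules over $2$-periodic fields to detect nilpotence. This supplies the points of a would-be stack. Theorem~\ref{main} decides when the stack exists, and Theorem~\ref{examples}(i) shows that it may not. The Tannakian theorems of Lurie \cite{DAG8} use $t$-structures. Those of Nuiten--To\"en \cite{NT} and Mundinger--Sahai \cite{MS} apply in any characteristic and use the additional structure of a $\Theta$-category.

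Several ideas below are borrowed. Trivializing an object over a universal algebra is Deligne's method \cite{D2}, brought to the stable setting in \cite{H}. Passing to a subgroup by means of the cohomology of a homogeneous superspace is familiar in super representation theory, see \cite{SS}. The construction of $A$ is modeled on Milnor's join and on Totaro's approximation of classifying spaces \cite{T}. It uses a case of a theorem of Sanders \cite{S} on Balmer spectra. The descent theory is Mathew's \cite{M}.

Section 2 collects preliminaries. In Section 3 we construct the curvature classes and prove the splitting principle. Section 4 proves Theorem~\ref{oneobject}, and Section 5 proves Theorem~\ref{main}. Section 6 contains the examples.

\vspace{2mm}

{\it Convention and notation.}
We follow \cite{HA} and \cite{I}.
\begin{itemize}
\item A {\it tensor functor} is a $k$-linear symmetric monoidal colimit-preserving functor. It is {\it faithful} if it is so on homotopy categories. All algebras are commutative.
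\item In a rigid $\infty$-category, compact and dualizable objects coincide. A set of dualizable objects {\it generates} if the tensor products of its members and their duals generate the underlying stable presentable $\infty$-category.
\item $\HOM(M,N)\in\Mod_k$ is the hom complex, and $\pi_*M=\pi_*\HOM(\uni,M)$.
\item A {\it prestack} is a functor $\XX$ from $\CAlg_k$ to spaces, and $\QC(\XX)$ is the limit of $\Mod_R$ over all $\Spec R\to\XX$. A {\it derived stack} is the colimit, in \'etale sheaves, of a groupoid object $\Spec R^\bullet$; then $\QC(\XX)\simeq\Tot\Mod_{R^\bullet}$. It is {\it algebraic} if the groupoid can be chosen with $L_{R^1/R^0}$ perfect \cite[Definition 2.1]{I}.
\item $\Spc\CCC$ is the Balmer spectrum \cite{B1} of the compact objects, and $\supp K$ is the support of a compact object. The supports are exactly the closed constructible subsets.
\end{itemize}

\section{Preliminaries on Schur functors, covers and supergroups}

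In this Section $\CCC$ is a rigid $\infty$-category.

\subsection{Schur functors}
We use the following facts from \cite[\S1]{D2}. If $\mu\subset\lambda$ are Young diagrams, then $\Sch_\lambda X$ is a retract of $\Sch_\mu X\otimes X^{\otimes|\lambda/\mu|}$. If $\lambda/\mu$ is one box, then $\Sch_\mu X\otimes Y$ is a retract of $\Sch_\lambda(X\oplus Y)$. A super vector space of dimension $(m|n)$ is killed by $\Sch_\lambda$ exactly when $\lambda$ contains the box $(m+1,n+1)$. Moreover, dualizable Schur-finite objects form a thick subcategory closed under tensor products and duals (\cite[\S3]{H}, cf.\ \cite{Maz}). In particular, cellular objects are Schur-finite.

\begin{Lemma}\label{trace}
Let $X$ be dualizable and let $t\in\pi_0\uni$ be the trace of $\id_X$. For $\mu\subset\lambda$ put $p(t)=\prod_{(i,j)\in\lambda/\mu}(t+j-i)$. If $g:K\to\uni$ satisfies $g\otimes\Sch_\lambda X=0$, then $p(t)\,g\otimes\Sch_\mu X=0$.
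\end{Lemma}

\Proof
Let $e\in k[\Sigma_{|\mu|}]$ be a primitive idempotent of type $\mu$, and let $z\in k[\Sigma_{|\lambda|}]$ be the central idempotent of type $\lambda$. The image of $eze$ on $X^{\otimes|\lambda|}$ is a sum of a positive number of copies of $\Sch_\lambda X$. The partial trace of a permutation over the last $|\lambda/\mu|$ factors is a permutation times a power of $t$. Hence the partial trace of $eze$ is $q(t)e$ for a polynomial $q$ independent of $X$. Taking total traces for $X=k^N$, $N\gg0$, the hook content formula shows that $q$ is a nonzero scalar multiple of $p$. Now take the partial trace of $g\otimes eze=0$.
\QED

\subsection{Localizations and covers}
A compact object $K$ determines a cofiber sequence $\Gamma_K\to\uni\to L_K$, where $\Gamma_K$ lies in the localizing tensor ideal generated by $K$ and $K\otimes L_K\simeq0$; see \cite{BF}. It depends only on $\supp K$ and is preserved by tensor functors. The object $L_K$ is an idempotent algebra, which maps to an algebra $B$ exactly when $B\otimes K\simeq0$. A compact object $K'$ is killed by $L_K$ exactly when $\supp K'\subset\supp K$. We have
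\begin{equation}\label{MV}
\Gamma_{K\otimes K'}\simeq\Gamma_K\otimes\Gamma_{K'},\qquad L_{K\otimes K'}\simeq L_K\times_{L_K\otimes L_{K'}}L_{K'}.
\end{equation}
We call an $\aleph_1$-compact object {\it countable}. Such an object is a retract of a sequential colimit of compact objects. Since $L_K$ is the colimit of the tensor powers of $\cofib(K^\vee\otimes K\to\uni)$, both $L_K$ and $\Gamma_K$ are countable.

A map is {\it phantom} if its composite with every map from a compact object is zero. Phantom maps are stable under tensoring with any object and under tensor functors between rigid $\infty$-categories. A tower of phantom maps has limit zero. A composite of two phantom maps with countable source is zero: if the source is $\varinjlim K_n$, the first map factors through $\bigoplus K_n[1]$.

\begin{Definition}
A finite family of tensor functors $f_j^*:\CCC\to\DDD_j$ to rigid $\infty$-categories is a {\it cover} if there is an $N$ such that $g_1\otimes\cdots\otimes g_N=0$ whenever the $g_i:K_i\to\uni$ have compact sources and are killed by all $f_j^*$. A dualizable object $X$ is {\it locally cellular} if all $f_j^*X$ are cellular for some cover.
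\end{Definition}

Put $B=\prod_jf_{j*}\uni$ and $I=\fib(\uni\to B)$. A map $K\to\uni$ is killed by all $f_j^*$ exactly when it factors through $I$. So the family is a cover exactly when $I^{\otimes N}\to\uni$ is phantom for some $N$. We call any algebra $B$ with this property a {\it covering algebra}. The functor $\Mod_B(\CCC)\to\prod\DDD_j$ is fully faithful by \cite[Proposition 2.5]{I}. Thus $X$ is locally cellular if and only if $B\otimes X$ is a cellular $B$-module for some covering algebra $B$.

\begin{Lemma}\label{loccell}
\begin{enumerate}
\item If all $f_j^*X$ are locally cellular for some cover, so is $X$.
\item Locally cellular objects form a thick subcategory, and they are Schur-finite.
\item Wedge-finite objects are locally cellular.
\end{enumerate}
\end{Lemma}

\Proof
Covers compose, which gives (1). Covering algebras are stable under base change. So the tensor product of two of them is a covering algebra, and thickness follows. If a cover kills $K=\Sch_\lambda X$, then a tensor power of the evaluation map of $K$ is zero. Hence $K^{\otimes N}\simeq0$ and $K\simeq0$. This proves (2).

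By \cite[Theorem 3.1]{I}, a wedge-finite object is the image of the standard representation under a tensor functor $\QC(B\GL_d)\to\CCC$. It becomes free over the image of $\OO(\GL_d)$, an algebra whose unit map splits. This proves (3).
\QED

\subsection{General linear supergroups}\label{super}
For an affine algebraic supergroup $H$, let $\rep H$ be the abelian category of finite dimensional super representations. Put $\KKK(H)=\Ind D^b(\rep H)$, a rigid $\infty$-category, and $H^*(H)=\operatorname{Ext}_H^*(k,k)$.

Let $G=\GL(m|n)$, with standard representation $V=V_0\oplus V_1$, even subgroup $G_0$ and odd Lie algebra part $\mathfrak g_1$. By \cite[Theorem 2.5.2]{BKN},
\[
H^*(G)\cong\Sym^*(\mathfrak g_1^\vee)^{G_0}.
\]
By classical invariant theory this ring is generated by the $c_i=\tr((xy)^i)$. The isomorphism comes from the relative Lie algebra cochain complex. It is therefore compatible with restriction to a block diagonal subgroup $G'\times G''$, on which $c_i$ becomes $c_i'+c_i''$. Note that
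\begin{equation}\label{radical}
c_i',\ c_i''\in\sqrt{(c_1'+c_1'',\ c_2'+c_2'',\ \dots)}\subset H^*(G')\otimes H^*(G'').
\end{equation}
Indeed, $c_i'$ and $c_i''$ are the power sums of two finite sets of eigenvalues, and if all power sums of their union vanish then so do the eigenvalues.

Let $Q_+\subset G$ be the stabilizer of an even line in $V$ (if $m>0$), and $Q_-$ that of an odd line (if $n>0$). Let $Q_\pm\to G''$ be the action on the quotient of $V$ by the line. Let $I_\pm\in\KKK(G)$ be the fiber of the unit map from $k$ to the pushforward of $k\in\KKK(Q_\pm)$.

\begin{Lemma}\label{parabolic}
\begin{enumerate}
\item The classes $c_i\in H^*(G)$ and $c_i''\in H^*(G'')$ have the same image in $H^*(Q_\pm)$.
\item If $m>n$ then $I_+\simeq0$. If $m<n$ then $I_-\simeq0$. If $m=n>0$ then $I_+\otimes I_-\simeq k[-2n]$.
\end{enumerate}
\end{Lemma}

\Proof
(1) The Levi subgroup of $Q_\pm$ is $\mathbb G_m\times G''$. Conjugation by $\mathbb G_m$ acts trivially on $H^*(Q_\pm)$. Its nonzero weights on $\OO(Q_\pm)$ all have the same sign, and the weight zero part is $\OO(\mathbb G_m\times G'')$. The cobar complex then shows that restriction to the Levi subgroup is an isomorphism on cohomology. There the two classes agree.

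(2) The pushforward of $k$ is the derived induced representation $R\Gamma(G/Q_+,\OO)$, and $G/Q_+$ is the projective superspace $\mathbb P^{m-1|n}$. As a $G_0$-equivariant sheaf on the space $\mathbb P^{m-1}$ of lines in $V_0$, its structure sheaf is $\bigoplus_{j=0}^n\wedge^jV_1^\vee\otimes\OO(-j)$. For $m>n$ only $j=0$ has cohomology.

For $m=n$ the term $j=n$ also contributes the line $\det V_0\otimes\det V_1^\vee$, of parity $n$, in cohomological degree $n-1$. So $I_+\simeq\ell_+[-n]$ for a one dimensional representation $\ell_+$. The same applies to $Q_-$ with $V_0$ and $V_1$ exchanged. Thus $\ell_+\otimes\ell_-$ is even and $G_0$ acts trivially on it. Since $\mathfrak g_1$ acts by zero on any line, it is the trivial representation.
\QED

\section{The curvature of a Schur-finite object}

This Section is devoted to the following result.

\begin{Theorem}\label{splitting}
In a rigid $\infty$-category, cellular objects are tame, and tame objects are locally cellular.
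\end{Theorem}

\subsection{The rank stratification}
Let $X\in\CCC$ be dualizable and Schur-finite, and let $t$ be the trace of $\id_X$. By Lemma~\ref{trace} with $\mu=\emptyset$ and $g=\id$, the element $t$ is killed by a polynomial whose roots are integers. So $1=\sum_{d\in\ZZ}e_d$ is a finite sum of orthogonal idempotents with $(t-d)e_d$ nilpotent.

For $\rho=(m|n)$ write $\rho^+=(m+1|n+1)$. Let $T_\rho$ be the value on $X$ of the Schur functor of the rectangle with $m$ rows and $n$ columns; thus $T_\rho=\uni$ if $mn=0$. Put
\[
L_\rho(X)=e_{m-n}L_{T_{\rho^+}},\quad
\Gamma_\rho(X)=\Gamma_{T_\rho}\otimes L_\rho(X),\quad
Z_\rho(X)=\supp(e_{m-n}T_\rho)\setminus\supp T_{\rho^+}.
\]
We have $\supp T_{\rho^+}\subset\supp T_\rho$, and $T_\rho\simeq0$ when $m$ and $n$ are large. Hence the $Z_\rho(X)$ form a finite partition of $\Spc\CCC$ into constructible sets, and {\it the unit has a finite filtration with quotients $\Gamma_\rho(X)$}. These constructions commute with tensor functors.

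We say that $X$ has {\it rank} $\rho$ at the points of $Z_\rho(X)$. For $d\ne0$ the object $e_d\uni$ is a retract of $X\otimes X^\vee$. So the rank is $(0|0)$ exactly outside $\supp X$.

\subsection{Formal neighborhoods of strata}
In the rest of this Section we replace $\CCC$ by $\Mod_\Bbbk(\CCC)$, so that all categories, functors and algebras are $\Bbbk$-linear. This is harmless: curvature was defined after this base change, which is a cover. Since $\Bbbk$-modules are $\ZZ/2$-graded complexes, we may regard super vector spaces as $\Bbbk$-modules, compatibly with tensor products. The space of dimension $\rho$ becomes $W_\rho$.

Consider a finite family of pairs $(X_j,\rho_j)$ with $X_j$ dualizable and Schur-finite. Let $T$, $L$ and $\Gamma=\Gamma_T\otimes L$ be the tensor products over $j$ of the objects $T_{\rho_j}$, $L_{\rho_j}$ and $\Gamma_{\rho_j}$ attached to $X_j$. Thus $\Gamma\not\simeq0$ exactly when $\bigcap Z_{\rho_j}(X_j)\neq\emptyset$. Put
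\[
\SSS=\bigcap_j\SSS_{\rho_j}(X_j),\qquad\huni=\varprojlim_{B\in\SSS}B,\qquad\Lambda=\HOM(\uni,\huni).
\]
Every $B\in\SSS$ is an $L$-algebra.

\begin{Proposition}\label{formal}
There is an algebra $P\in\SSS$, compatible with tensor functors, which maps to every object of $\SSS$ and has the following properties.
\begin{enumerate}
\item The map $T\otimes\fib(L\to P)\to T\otimes L$ is phantom in $\Mod_L(\CCC)$.
\item $\huni\simeq\Tot P^{\otimes\bullet+1}$ and $\Gamma\simeq\Gamma_T\otimes\huni$. The resulting action of $\huni$ on $\Gamma$ gives an isomorphism $\pi_*\Lambda\cong\pi_*\HOM(\Gamma,\Gamma)$.
\end{enumerate}
\end{Proposition}

\Proof
We work in $\Mod_L(\CCC)$, so we may assume $L=\uni$. First take a single pair $(X,\rho)$ and write $W=W_\rho$. The algebra
\[
E=\Sym(X^\vee\otimes W\oplus W^\vee\otimes X)
\]
carries universal maps $a:W\to X$ and $b:X\to W$. Let $\Delta\in\pi_0E$ be the product of the determinants of the two diagonal blocks of the supermatrix $ba$, and put $P=E[\Delta^{-1}]$.

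Over $P$ the map $ba$ is invertible, so $X\simeq W\oplus X'$. Let $\mu$ be the rectangle of $\rho^+$ with its corner box removed. Then $\Sch_\mu W\otimes X'$ is a retract of $P\otimes T_{\rho^+}\simeq0$, and $\Sch_\mu W\neq0$. Hence $X'\simeq0$ and $P\in\SSS$. For $B\in\SSS$, an equivalence $B\otimes W\simeq B\otimes X$ and its inverse define a map $P\to B$.

For (1) we must show that $g\otimes T=0$ whenever $g:K\to\uni$ has compact source and becomes zero in $P$. For some $N$, the composite of $g$ with $\Delta^N:\uni\to E$ is zero. Put $d=N(m+n)$. The map $\Delta^N$ lands in the summand $\Sym^d(X^\vee\otimes W)\otimes\Sym^d(W^\vee\otimes X)$, which is a retract of
\[
(X^\vee)^{\otimes d}\otimes X^{\otimes d}\otimes\End(W^{\otimes d}).
\]
It is obtained by symmetrizing the tensor product of the coevaluation of $X^{\otimes d}$ and a fixed element of $\End(W^{\otimes d})$. So its components, in a homogeneous basis of $\End(W^{\otimes d})$, are endomorphisms of $X^{\otimes d}$ given by elements $f_s\in k[\Sigma_d]$ independent of $X$. We obtain $g\otimes f_s=0$ for all $s$.

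Some $f_s$ acts nontrivially on $W^{\otimes d}$, because for $X=W$ the function $\Delta$ takes the value $1$ at $a=b=\id$. The elements $f\in k[\Sigma_d]$ with $g\otimes f=0$ form a two-sided ideal. Hence $g\otimes\Sch_\lambda X=0$ for some $\lambda$ not containing the box $(m+1,n+1)$. We may replace $\lambda$ by its union with the rectangle of $\rho$. A box $(i,j)$ of $\lambda$ outside this rectangle has $j-i\ne n-m$. As $t-(m-n)$ is nilpotent, $t+j-i$ is invertible. Lemma~\ref{trace} gives $g\otimes T=0$.

For a family, let $P$ be the tensor product of the algebras just constructed. Property (1) says that $T\to T\otimes P$ is injective on maps from compact objects. This is preserved by tensoring with an object and by composition, so (1) holds in general.

For $B\in\SSS$ the space $\operatorname{Map}(P,B)$ is nonempty, so its \v Cech nerve is contractible. By cofinality, every limit over $\SSS$ can be computed on $P^{\otimes\bullet+1}$. Put $I=\fib(\uni\to P)$. The fiber of $\uni\to\huni$ is $\varprojlim I^{\otimes s}$ \cite[Proposition 2.14]{MNN}, and $T\otimes\varprojlim I^{\otimes s}\simeq0$ by (1). Hence $\Gamma_T\simeq\Gamma_T\otimes\huni$.

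Each $B\in\SSS$ is a retract of a shift of $T\otimes B$, so $\HOM(L_T,B)\simeq0$. Thus $\HOM(L_T,\huni)\simeq0$, and
\[
\HOM(\uni,\huni)\simeq\HOM(\Gamma_T,\huni)\simeq\HOM(\Gamma_T,\Gamma_T\otimes\huni)\simeq\HOM(\Gamma,\Gamma).
\]
\QED

The following consequence is a form of the existence of residue fields proved in \cite{H}.

\begin{Corollary}\label{field}
If $\Gamma\not\simeq0$, there is an $F\in\SSS$ such that $\pi_*F$ is a graded field.
\end{Corollary}

\Proof
By (1), $P\not\simeq0$. If $B\not\simeq0$ and $z\in\pi_jB$ is not invertible, then $B\otimes_{\Sym(k[j])}k\not\simeq0$. Indeed, for even $j$ this is the cofiber of $z$, and for odd $j$ the module $\Sym(k[j])$ is an extension of two shifts of $k$. A filtered colimit of nonzero algebras is nonzero, since the unit is compact. So, starting from $P$, we can kill all noninvertible homogeneous elements by transfinite induction.
\QED

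We call such an $F$ a {\it field point} of the family. Over $F$, maps between the $X_j$ are maps of super vector spaces of dimensions $\rho_j$.

\subsection{Curvature classes}\label{classes}
Let $G=\GL(m|n)$ and $\rho=(m|n)$. For $R\in\CAlg_\Bbbk$ let $\GGG_\rho(R)$ be the space of $R$-modules equivalent to $R\otimes W_\rho$. The automorphisms of $R\otimes W_\rho$ are represented by $\Sym(\End(W_\rho)^\vee)[\Delta^{-1}]$, which is $\OO(G)$ regarded as a $\Bbbk$-algebra. The standard comodule defines a map from the objectwise realization of $\Spec\OO(G)^{\otimes\bullet}$ to $\GGG_\rho$. Both sides are objectwise connected and the map is an equivalence on loop spaces, so it is an equivalence.

Thus complexes of comodules define a symmetric monoidal exact functor $D^b(\rep G)\to\QC(\GGG_\rho)$, which sends $V$ to the universal module. The endomorphism algebra of the unit of $\QC(\GGG_\rho)$ is the product totalization of the periodic cobar complex. In particular,
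\begin{equation}\label{inject}
H^*(G)\longrightarrow\pi_{-*}\HOM_{\QC(\GGG_\rho)}(\uni,\uni)\quad\text{is injective.}
\end{equation}

For $B\in\SSS_\rho(X)$ put $R_B=\HOM(\uni,B)$. Then $\HOM(\uni,B\otimes X)$ is a point of $\GGG_\rho(R_B)$, functorially in $B$. Pulling back along these points gives
\begin{equation}\label{phi}
\phi:D^b(\rep G)\to\QC(\GGG_\rho)\to\varprojlim_B\Mod_{R_B}\to\widehat\CCC_\rho:=\varprojlim_B\Mod_B(\CCC).
\end{equation}
It sends $V$ to the image of $X$. The $\infty$-category $\widehat\CCC_\rho\simeq\Tot\Mod_{P^{\otimes\bullet+1}}(\CCC)$ is presentable, and its unit has endomorphism algebra $\Lambda_\rho(X)$. We define $c_i^\rho(X)=\phi(c_i)$. By Proposition~\ref{formal} we may view this class as a graded endomorphism of $\Gamma_\rho(X)$. It has two formal properties.

\begin{enumerate}
\item[(N1)] A tensor functor $f^*$ between rigid $\infty$-categories carries the endomorphism $c_i^\rho(X)$ to $c_i^\rho(f^*X)$. Indeed, $f^*$ preserves $P$ and the points of $\GGG_\rho$ attached to its tensor powers. So it induces an algebra map $f^*\huni\to\huni$ which preserves the classes.

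\item[(N2)] For a family containing $(X,\rho)$, the image of $c_i^\rho(X)$ in $\pi_*\Lambda$ acts on $\Gamma$ through the factor $\Gamma_\rho(X)$. Fix dualizable Schur-finite objects $Y_1,\dots,Y_r$. Then $c_i^\rho(X)$ is nilpotent if its image is nilpotent for every family $(X,\rho),(Y_1,\sigma_1),\dots,(Y_r,\sigma_r)$. Indeed, the objects $\Gamma$ of these families are the quotients of a finite filtration of $\Gamma_\rho(X)$ on which $c_i^\rho(X)$ acts.
\end{enumerate}

\begin{Lemma}\label{additive}
Let $X'\to X\to X''$ be a cofiber sequence of dualizable Schur-finite objects. Consider the family $(X',\rho'),(X,\rho),(X'',\rho'')$, where $\rho=\rho'+\rho''$. In $\pi_*\Lambda$, all $c_i^\rho(X)$ are nilpotent if and only if all $c_i^{\rho'}(X')$ and $c_i^{\rho''}(X'')$ are.
\end{Lemma}

\Proof
Adding $(X'\oplus X'',\rho)$, or a second copy of $(X,\rho)$, to the family does not change $\SSS$ or $\Lambda$. The direct sum map $\GGG_{\rho'}\times\GGG_{\rho''}\to\GGG_\rho$ is induced by the block diagonal inclusion. By \eqref{radical}, the assertion therefore holds with $X'\oplus X''$ in place of $X$. We compare the two objects by a deformation.

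Let $\DDD$ be the $\infty$-category of $\ZZ$-graded modules in $\CCC$ over $\uni[\tau]$, where $\tau$ has weight $1$ and degree $0$. The functor $\iota:\CCC\to\DDD$ is fully faithful. Forgetting the grading and setting $\tau=0$ or $1$ gives tensor functors $\varepsilon_0,\varepsilon_1$ left inverse to $\iota$. Let $\partial:X''\to X'[1]$ be the boundary map and put
\[
\tilde X=\fib\big(\tau\partial:\iota X''(1)\to\iota X'[1]\big),
\]
where $(1)$ raises weights by one. Then $\varepsilon_1\tilde X\simeq X$ and $\varepsilon_0\tilde X\simeq X'\oplus X''$.

Suppose $\iota\Gamma\otimes\Gamma_\sigma(\tilde X)\not\simeq0$. After forgetting the grading, we find a field point over which $X',X,X'',\tilde X$ have dimensions $\rho',\rho,\rho'',\sigma$. There $\partial=0$, because $\rho=\rho'+\rho''$, and hence $\sigma=\rho$. It follows that $\iota\Gamma\otimes\Gamma_\rho(\tilde X)\simeq\iota\Gamma$.

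By full faithfulness, the endomorphism $\id\otimes c_i^\rho(\tilde X)$ of this object is conjugate to $\iota(c)$ for a graded endomorphism $c$ of $\Gamma$. Apply $\varepsilon_1$ and $\varepsilon_0$. By (N1) and (N2), each of $c_i^\rho(X)$ and $c_i^\rho(X'\oplus X'')$ is nilpotent in $\pi_*\Lambda$ exactly when $c$ is nilpotent.
\QED

\subsection{A splitting principle}

\begin{Lemma}\label{flag}
Let $G=\GL(m|n)$ and let $\phi:\KKK(G)\to\DDD$ be a tensor functor to a rigid $\infty$-category. If all $\phi(c_i)$ are nilpotent, then $\phi(V)$ is locally cellular.
\end{Lemma}

\Proof
We use induction on $m+n$, the case $V=0$ being trivial. For those signs for which $Q_\pm$ is defined, put $\DDD_\pm=\DDD\otimes_{\KKK(G)}\KKK(Q_\pm)$. The right adjoint of $\KKK(G)\to\KKK(Q_\pm)$ preserves colimits and is $\KKK(G)$-linear, so the adjunction is preserved by base change. Hence $\DDD_\pm$ is rigid, and a map $K\to\uni$ in $\DDD$ which becomes zero in $\DDD_\pm$ factors through $\phi(I_\pm)$.

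We claim that the $\DDD_\pm$ cover $\DDD$. If $m\ne n$, this is immediate from Lemma~\ref{parabolic}(2). If $m=n$, the map $\xi:I_+\otimes I_-\to k$ is a class in $H^{2n}(G)$. It is a polynomial in the $c_i$ without constant term, so $\phi(\xi)^N=0$ for some $N$. A tensor product of $2N$ maps killed in both $\DDD_+$ and $\DDD_-$ factors through $\phi(\xi)^{\otimes N}$. This proves the claim.

In $\KKK(Q_\pm)$, $V$ is an extension of the standard representation $V''$ of $G''$ by a line $\ell$. The image of $V''$ in $\DDD_\pm$ is locally cellular by Lemma~\ref{parabolic}(1) and induction. One of $\ell$ and $\ell[1]$ is wedge-finite. We conclude by Lemma~\ref{loccell}.
\QED

{\it Proof of Theorem~\ref{splitting}.}
Retracts of tame objects are tame by (N2) and Lemma~\ref{additive}. The objects $0$ and $\uni[j]$ are tame, since they have a single rank $(m|n)$, with $mn=0$, and then $c_i=0$. For the first assertion it remains to show that $X=\cofib(v:\uni[j]\to X')$ is tame when $X'$ is.

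By (N2) we may fix ranks for $X$ and $X'$ such that $\Gamma\not\simeq0$. Over a field point, $v$ is injective or zero. In the first case the ranks are additive in $\uni[j]\to X'\to X$. In the second they are additive in $X'\to X\to\uni[j+1]$. In both cases Lemma~\ref{additive} shows that the classes of $X$ are nilpotent in $\pi_*\Lambda$.

Now let $X$ be tame. For each of the finitely many $\rho$ with $\Gamma_\rho(X)\not\simeq0$, let $\DDD_\rho$ be the Ind-completion of the $\infty$-category of dualizable objects of $\widehat\CCC_\rho$. It is rigid and receives a tensor functor $f_\rho^*$ from $\CCC$. If $g:K\to\uni$ has compact source and $f_\rho^*g=0$, then $K\to\uni\to\huni$ is zero. Since $\Gamma_\rho(X)$ is a $\huni$-module, $g\otimes\Gamma_\rho(X)=0$.

For a cofiber sequence $M'\to M\to M''$, the equations $g\otimes M'=0$ and $g'\otimes M''=0$ imply $g\otimes g'\otimes M=0$. Applying this to the filtration of the unit shows that the $f_\rho^*$ form a cover. By \eqref{phi} and Lemma~\ref{flag}, each $f_\rho^*X$ is locally cellular. Hence so is $X$.
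\QED

\section{From covers to fully faithful functors}

We return to an arbitrary rigid $\infty$-category $\CCC$ over $k$. The aim of this Section is the following.

\begin{Theorem}\label{join}
If $X\in\CCC$ is locally cellular, then for some $r$ there is a $\ZZ^r$-graded algebra $A$ with $A_0\simeq\uni$ such that $A\otimes X$ is cellular as an ungraded $A$-module.
\end{Theorem}

We need three lemmas. In the first two, $\EEE$ is a rigid $\infty$-category, $\EEE_0$ is the localizing subcategory generated by the unit, and $\pi:\Spc\EEE\to\Spc\EEE_0$ is the induced map. The first lemma is a case of \cite[Theorem 1.1]{S}; we include a proof.

\begin{Lemma}\label{quotient}
Let $S\subset\Spc\EEE_0$ be constructible. If $\pi^{-1}(S)=\supp Y$ for a compact $Y\in\EEE$, then $S$ is the support of a cellular object.
\end{Lemma}

\Proof
It suffices to show that $S$ is stable under specialization. Otherwise there are primes $\qq\subset\pp$ with $\pp\in S$ and $\qq\notin S$. Choose a maximal chain of primes between them. Replace $\pp$ by the intersection of the members lying in $S$, and then $\qq$ by the union of the members strictly contained in $\pp$. Since $S$ is constructible, we still have $\pp\in S$ and $\qq\notin S$. Now no prime lies strictly between them.

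Thus $\{\pp,\qq\}$ is the filtered intersection of the constructible sets $\supp K\setminus\supp K'$, where $K\notin\pp$ and $K'\in\qq$. Choose $C\in\pp\setminus\qq$. The sets $S$ and $\supp C$ are complementary on $\{\pp,\qq\}$. By compactness of the constructible topology, they are complementary on one of the sets $\supp K\setminus\supp K'$.

In $\Mod_{L_{K'}}(\EEE)$, the support of $K$ is therefore the disjoint union of its intersections with $\supp Y$ and $\supp C$. A decomposition of a support into disjoint closed sets comes from a direct sum decomposition \cite[Theorem 2.11]{B2}. So $L_{K'}\otimes K\simeq K_1\oplus K_2$, with $K_1\otimes C\simeq0$ and $K_2\otimes L_C\simeq0$.

Both summands are compact objects of $\Mod_{L_{K'}}(\EEE_0)$. There the closed set $\supp K_1$ misses $\qq$, and hence misses $\pp$. Also $\supp K_2\subset\supp C$ misses $\pp$. This contradicts $K\notin\pp$.
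\QED

\begin{Lemma}\label{criterion}
Let $X\in\EEE$ be dualizable and Schur-finite. Let $C_1,\dots,C_r$ be cellular objects with maps $a_i:X\to C_i$ and $b_i:C_i\to X$, and put $Y_i=\cofib(b_ia_i)$. If $Y_1\otimes\cdots\otimes Y_r\simeq0$, then $X$ is cellular.
\end{Lemma}

\Proof
For an object $M$ of rank $(m|n)$ at $\pp$, write $|M|(\pp)=m+n$. Choose $s\ge1$ with $s\ge|X|$ everywhere. On $\Spc\EEE_0$ consider the constructible functions
\[
h_i=|C_i|-\tfrac12\big|\cofib\big((a_ib_i)^{s+1}\big)\big|.
\]
Let $\pp\in\Spc\EEE$. Take the family of all objects mentioned, with their ranks at $\pp$. Its $\Gamma$ is nonzero and remains so after tensoring with $\Bbbk$. Corollary~\ref{field} provides a field point, over which $h_i(\pi\pp)$ is the rank of the linear map $(a_ib_i)^{s+1}$.

This rank lies between those of $(b_ia_i)^{s+2}$ and $(b_ia_i)^s$, which agree by the choice of $s$. Hence $h_i(\pi\pp)\le|X|(\pp)$, with equality exactly when $b_ia_i$ is invertible over the field point, that is, when $\pp\notin\supp Y_i$. By hypothesis equality holds for some $i$. Therefore
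\[
\supp Y_i=\pi^{-1}\{h_i<\max_jh_j\}.
\]
By Lemma~\ref{quotient}, $Y_i$ has the same support as a cellular object. So $\Gamma_{Y_i}$ and $L_{Y_i}$ lie in $\EEE_0$. Then $L_{Y_i}\otimes X$ lies in $\EEE_0$, being a retract of $L_{Y_i}\otimes C_i$. Since $\bigotimes_i\Gamma_{Y_i}\simeq0$, the object $X$ has a finite filtration with quotients
\[
\Gamma_{Y_1}\otimes\cdots\otimes\Gamma_{Y_{i-1}}\otimes L_{Y_i}\otimes X.
\]
Thus $X$ is a compact object of $\EEE_0$, so it is cellular.
\QED

Algebra retractions of partial totalizations are the subject of \cite{AS}. We need only the following elementary case.

\begin{Lemma}\label{augment}
Let $D$ be an algebra in $\CCC$ whose unit map has a retraction in $\CCC$. Then there is an algebra map $D\times_{D\otimes D}D\to\uni$.
\end{Lemma}

\Proof
Write $D\simeq\uni\oplus\bar D$, $D_2=D\otimes D$ and $D'=D\times_{D_2}D$. The unit of $D\times D$ induces an algebra map
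\[
U:=\uni\times_{D_2\times D_2}D_2\longrightarrow(D\times D)\times_{D_2\times D_2}D_2\simeq D'.
\]
We have $U\simeq\uni\times_{D_2}(D_2\otimes k^{S^1})$. In characteristic zero, $k^{S^1}$ is the trivial square-zero extension $k\oplus k[-1]$. So $U$ is the trivial square-zero extension $\uni\oplus D_2[-1]$.

Let $M$ be the cofiber of $\uni\to D'$. It is the fiber of the map $D\sqcup_\uni D\to D_2$ from the pushout in $\CCC$, so $M\simeq(\bar D\otimes\bar D)[-1]$. On cofibers of unit maps, $U\to D'$ induces the projection $D_2[-1]\to M$, which has a section. This section gives a map of trivial square-zero extensions $\uni\oplus M\to U$ whose composite to $D'$ is an equivalence. The algebra $\uni\oplus M$ is augmented.
\QED

{\it Proof of Theorem~\ref{join}.}
Let $B$ be a covering algebra such that $B\otimes X$ is cellular. Then $B\otimes X$ is a retract of a module $C^B$ built from $0$ by finitely many cones of maps from shifts of $B$.

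{\it Step 1: a universal cell complex.}
Call a $\ZZ$-graded algebra $E$ in $\CCC$ {\it connected} if $E_0\simeq\uni$ and $E_w\simeq0$ for $w<0$. Let $M,M'$ be compact graded modules over such an $E$. For $w\gg0$, the module $(M\otimes_EM'^\vee)(w)$ is concentrated in positive weights. The free $E$-algebra $E'$ on it is connected, and carries a map $M(w)\to M'$ after base change. Forgetting gradings, $E'$ is the universal $E$-algebra with a map $M\to M'$.

Start from $E=\uni$. Apply this construction once for each attaching map of $C^B$, and then twice more. We obtain a countable connected algebra $E$, a compact graded $E$-module $C$ which is cellular as an ungraded module, and homogeneous maps
\[
a:E\otimes X\to C,\qquad b:C\to E\otimes X.
\]
There is an ungraded algebra map $E\to B$ which carries $(C,a,b)$ to the given retraction.

Let $Y$ be the graded cofiber of $ba$, and form $\Gamma_Y\to E\to L_Y$ in graded $E$-modules. Let $\gamma:(\Gamma_Y)_0\to\uni$ be the weight zero part of the first map. Since $B\otimes_EY\simeq0$, the map $E\to B$ factors through $L_Y$. So $\gamma$ factors through $\fib(\uni\to B)$, and $\gamma^{\otimes N}$ is phantom for some $N$. As $(\Gamma_Y)_0$ is countable, $\gamma^{\otimes2N}=0$.

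{\it Step 2: the join.}
For $r\ge1$ give $E^{\otimes r}$ its $\ZZ^r$-grading. Let $Y_i$ be the graded $E^{\otimes r}$-module obtained from $Y$ through the $i$-th factor. Let $J_r$ be the localization $L_{Y_1\otimes\cdots\otimes Y_r}$ of $E^{\otimes r}$. By Lemma~\ref{loccell}(2) and Lemma~\ref{criterion}, applied to $\EEE=\Mod_{J_r}(\CCC)$, the ungraded module $J_r\otimes X$ is cellular.

By \eqref{MV}, the weight zero part of $J_r$ is $\cofib(\gamma^{\otimes r})$. Hence the unit map of $D=(J_{2N})_0$ splits. Divide $4N$ factors into two groups of $2N$. The second formula of \eqref{MV} then gives an equivalence of algebras
\[
(J_{4N})_0\simeq D\times_{D\otimes D}D.
\]
By Lemma~\ref{augment} there is an algebra map $(J_{4N})_0\to\uni$. Put $A=J_{4N}\otimes_{(J_{4N})_0}\uni$. Then $A_0\simeq\uni$, and $A\otimes X$ is cellular because $A$ is a $J_{4N}$-algebra.
\QED

\begin{Remark}\label{finitetype}
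The ungraded algebra $J_{2N}$ has a split unit map and makes $X$ cellular. It is obtained from $\uni$ in finitely many steps, each of which forms a free algebra on a dualizable module or a localization $L_K$.
\end{Remark}

{\it Proof of Theorem~\ref{oneobject}.}
If $X$ is tame, combine Theorems~\ref{splitting} and~\ref{join}. Conversely, suppose that $A$ exists. Its unit map splits, so base change to $A$ is faithful, also on $\Bbbk$-modules. Thus $X$ is Schur-finite. Its curvature classes are nilpotent by (N1), because $A\otimes X$ is tame by Theorem~\ref{splitting}.
\QED

\section{Tannakian characterization}

We now prove Theorem~\ref{main}. We begin with the necessity of tameness. A prestack need not be quasi-compact, so the uniform bounds have to come from the compactness of the unit.

\begin{Proposition}\label{necessary}
Let $\XX$ be a prestack such that $\CCC=\QC(\XX)$ is rigid. Then every dualizable object $X\in\CCC$ is tame.
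\end{Proposition}

\Proof
For each $p:\Spec R\to\XX$ the object $p^*X$ is perfect. So it is cellular, and hence tame.

Let $K_r$ be the value on $X$ of the Schur functor of the $r\times r$ square. Consider the colimit of the objects $\bigotimes_{j\le r}(K_j\otimes K_j^\vee)$ along coevaluation maps. It is killed by every $p^*$, so it is zero. By compactness of the unit, the coevaluation of $K_1\otimes\cdots\otimes K_r$ is zero for some $r$. This object is then zero, and it has the same support as $K_r$. Thus $X$ is Schur-finite.

Now pass to $\Bbbk$-modules, so that $\CCC\simeq\varprojlim_p\Mod_{\Bbbk\otimes R}$. Put $\Gamma=\Gamma_\rho(X)$ and $c=u^ic_i^\rho(X):\Gamma\to\Gamma$. By (N1), each $p^*c$ is nilpotent. For any $M\in\CCC$, commuting limits gives
\[
\varprojlim_c\HOM(\uni,M\otimes\Gamma)\simeq\varprojlim_p\varprojlim_c\HOM(\uni,p^*M\otimes p^*\Gamma)\simeq0.
\]
By the Milnor sequence, the map $(x_j)\mapsto(x_j-cx_{j+1})$ is bijective on $\prod_{j\ge0}\pi_0(M\otimes\Gamma)$.

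Let $H=\bigoplus_K\pi_0\HOM(K,\Gamma)$, the sum being over equivalence classes of compact objects. Both $H$ and $H^{\oplus\mathbb N}$ have the form $\pi_0(M\otimes\Gamma)$. We claim that $c^NH=0$ for some $N$; the argument is that of \cite{E}. Otherwise choose $y_N\in H$ with $c^Ny_N\ne0$ for each $N$. Solve $x_j-cx_{j+1}=y_j$ in $H^{\oplus\mathbb N}$, with $y_j$ placed in the $j$-th summand. By uniqueness of solutions in $H$, the $N$-th component of $x_0$ is $c^Ny_N$. Then $x_0$ has infinitely many nonzero components, which is absurd.

So $c^N$ is phantom. Since $\Gamma$ is countable, $c^{2N}=0$.
\QED

{\it Proof of Theorem~\ref{main}.}
$(1)\Rightarrow(2)$. Let $\{X_\alpha\}$ be a set of tame generators. For each $\alpha$ choose a $\ZZ^{r_\alpha}$-graded algebra $A_\alpha$ as in Theorem~\ref{oneobject}. Their tensor product $A$ is graded by $\Xi=\bigoplus_\alpha\ZZ^{r_\alpha}$, and $A_0\simeq\uni$. Let $\FFF$ be the $\infty$-category of $\Xi$-graded $A$-modules in $\CCC$. The tensor functor $\CCC\to\FFF$ is fully faithful, since its right adjoint takes the weight zero part.

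Every $A\otimes X_\alpha$ is cellular, so the ungraded module category $\Mod_A(\CCC)$ is generated by its unit. If $M\in\FFF$ satisfies $\HOM(\uni,M_\xi)\simeq0$ for all $\xi\in\Xi$, it follows that $M\simeq0$. Hence the twists $A(\xi)$ are compact generators of $\FFF$. They are the images of the characters under the tensor functor $\QC(B\TT)\to\FFF$, where $\TT$ has character group $\Xi$. By \cite[Propositions 2.5 and 2.7]{I}, $\FFF\simeq\QC([\Spec R/\TT])$ with $R=\HOM(\uni,A)$.

$(2)\Rightarrow(3)$ holds because $\TT$ is pro-reductive.

$(3)\Rightarrow(4)$. By \cite[Theorem 1.5]{I}, a fine $\infty$-category has the form $\QC([\Spec R/G])$ with $G$ pro-reductive. Pullback to $\Spec R$ is faithful, because the unit of the adjunction, $M\to M\otimes\OO(G)$, splits.

$(4)\Rightarrow(5)$. Let $f^*:\CCC\to\Mod_R$ be faithful and put $B=f_*R$. The map $\fib(\uni\to B)\to\uni$ is killed by $f^*$, so it is zero and $\uni$ is a retract of $B$. Whenever $\uni$ lies in the thick tensor ideal generated by $B$, one has
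\[
\CCC\simeq\Tot\Mod_{B^{\otimes\bullet+1}}(\CCC)
\]
by \cite[Proposition 3.22]{M}. By \cite[Proposition 2.5]{I}, $\HOM(\uni,-)$ is a symmetric monoidal equivalence $\Mod_B(\CCC)\simeq\Mod_R$. Put $R^n=\HOM(\uni,B^{\otimes n+1})$. Then $\Mod_{R^\bullet}\simeq\Mod_{B^{\otimes\bullet+1}}(\CCC)$. Also $\HOM(\uni,-)$ preserves tensor products of algebras over $B$, so $\Spec R^\bullet$ is a groupoid object. Its colimit is a derived stack $\XX$ with $\QC(\XX)\simeq\CCC$.

$(5)\Rightarrow(6)$ is trivial. Proposition~\ref{necessary} gives $(6)\Rightarrow(1)$, together with the tameness of all dualizable objects.

Finally, suppose that there are finitely many generators. Then $\Xi$ has finite rank. In the proof of (5) we may take for $B$ the tensor product of the algebras of Remark~\ref{finitetype}, one for each generator. Then $R^0\to R^1$ is a finite composite of free algebras on perfect modules and idempotent localizations. The former have perfect cotangent complexes and the latter have zero cotangent complexes. So $L_{R^1/R^0}$ is perfect.
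\QED

\section{Subfine $\infty$-categories and Examples}

We prove the three parts of Theorem~\ref{examples} in turn, and end with mixed motives.

\subsection{Schur-finiteness does not suffice}
Let $G=\GL(m|n)$ with $mn>0$, and let $\rho=(m|n)$. Every dualizable object of $\KKK(G)$ is Schur-finite, as one checks on underlying complexes of super vector spaces.

\begin{Proposition}
The class $c_1^\rho(V)$ is not nilpotent. Hence $\KKK(G)$ satisfies none of the conditions of Theorem~\ref{main}.
\end{Proposition}

\Proof
Let $\CCC=\Mod_\Bbbk(\KKK(G))$. By Section~\ref{classes}, there is a tensor functor $\CCC\to\QC(\GGG_\rho)$ sending $V$ to the universal module. Each point $z\in\GGG_\rho(R)$ thus gives a tensor functor $z^*:\CCC\to\Mod_R$. By the projection formula, $B_z=z_*R$ lies in $\SSS_\rho(V)$. Moreover $R_{B_z}\simeq R$, and the point of $\GGG_\rho(R)$ attached to $B_z$ is $z$, functorially in $z$.

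Restriction along $z\mapsto B_z$ is therefore a left inverse of the map
\[
\HOM_{\QC(\GGG_\rho)}(\uni,\uni)\to\Lambda_\rho(V).
\]
By \eqref{inject}, $H^*(G)\to\pi_{-*}\Lambda_\rho(V)$ is injective. The polynomial $c_1=\tr(xy)$ is not nilpotent.
\QED

\subsection{Subfine $\infty$-categories which are not fine}

\begin{Example}
Let $z$ be a rational point of $\mathbb P^3$, and let $\CCC\subset\QC(\mathbb P^3)$ be the localizing subcategory generated by $\OO$ and $\OO_z$. It is rigid. It is subfine by Theorem~\ref{main}, since $\QC(\mathbb P^3)$ is fine.

Put $U=\mathbb P^3\setminus\{z\}$. As $H^0(U,\OO)=k$ and $H^1(U,\OO)=0$, the trivial bundles on $U$ are closed under kernels, cokernels and extensions. So the cohomology sheaves of any compact object of $\CCC$ are trivial on $U$.

A wedge-finite object has fibers concentrated in even degrees. Its minimal local models therefore have zero differential, and its cohomology sheaves are vector bundles. A vector bundle on $\mathbb P^3$ which is trivial on $U$ is trivial. Thus every wedge-finite object of $\CCC$ is a sum of shifts of $\OO$. These do not generate $\OO_z$, so $\CCC$ is not fine.
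\end{Example}

The next statement confirms that the obstruction comes only from jumps of the rank.

\begin{Proposition}\label{constant}
A dualizable Schur-finite object $X$ which has the same rank $\rho$ at every point is tame.
\end{Proposition}

\Proof
Pass to $\Bbbk$-modules. In Proposition~\ref{formal} we have $L\simeq\Gamma_T\simeq\huni\simeq\uni$. The point of $\GGG_\rho$ attached to $P$ factors through the base point, on which $c_i$ vanishes. So $c=c_i^\rho(X)\in\pi_*\uni$ becomes zero in $P$, and $c\otimes T=0$. Since $T$ has full support, $\uni[c^{-1}]\simeq0$. Hence $c$ is nilpotent.
\QED

\begin{Example}
The representations of $H=\mathrm{OSp}(1|2)$ are semisimple, so $\Spc\KKK(H)$ is a point. By Proposition~\ref{constant}, $\KKK(H)$ is subfine. It is thus $\QC(\XX)$ for a derived stack $\XX$ with no super structure.

Each cohomology group of a wedge-finite object of $\KKK(H)$ has a single parity. So the odd part of the Lie superalgebra acts on it by zero, and the odd part generates the Lie superalgebra. Hence $\KKK(H)$ is not fine.
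\end{Example}

\subsection{Schemes and mixed motives}
Let $Y$ be a quasi-compact quasi-separated $k$-scheme. By \cite[Theorem 3.1.1]{BV}, $\QC(Y)$ is rigid and is generated by one perfect complex. It satisfies condition (6) of Theorem~\ref{main}, hence condition (2) with $\TT$ of finite rank. This proves Theorem~\ref{examples}(iii).

Finally, let $\mathsf{DM}\langle KF\rangle$ be the $\infty$-category of rational mixed motives generated by the Kimura finite Chow motives. It is fine by \cite[Section 6.3]{I}. Take any set of its compact objects, Kimura finite or not. By Theorem~\ref{main}, the rigid subcategory they generate is $\QC(\XX)$ for a derived stack $\XX$, which can be taken algebraic if the set is finite.

\begin{thebibliography}{DAG8}

\bibitem[AS]{AS} B. Antieau and G. Stefanich, Report on $\mathbb E_\infty$-descendability, arXiv:2508.13089.

\bibitem[B1]{B1} P. Balmer, The spectrum of prime ideals in tensor triangulated categories, J. Reine Angew. Math. 588 (2005).

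\bibitem[B2]{B2} P. Balmer, Supports and filtrations in algebraic geometry and modular representation theory, Amer. J. Math. 129 (2007).

\bibitem[BF]{BF} P. Balmer and G. Favi, Generalized tensor idempotents and the telescope conjecture, Proc. London Math. Soc. 102 (2011).

\bibitem[BHR]{BHR} T. Barthel, L. Hyslop and M. Ramzi, Geometric points in tensor triangular geometry, arXiv:2603.25664.

\bibitem[BKN]{BKN} B. Boe, J. Kujawa and D. Nakano, Cohomology and support varieties for Lie superalgebras, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[BV]{BV} A. Bondal and M. Van den Bergh, Generators and representability of functors in commutative and noncommutative geometry, Mosc. Math. J. 3 (2003).

\bibitem[D1]{D1} P. Deligne, Cat\'egories tannakiennes, The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem[D2]{D2} P. Deligne, Cat\'egories tensorielles, Mosc. Math. J. 2 (2002).

\bibitem[E]{E} I. Emmanouil, Mittag-Leffler condition and the vanishing of $\varprojlim^1$, Topology 35 (1996).

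\bibitem[H]{H} L. Hyslop, A nilpotence theorem for rational rigid 2-rings of moderate growth, arXiv:2605.24637.

\bibitem[I]{I} I. Iwanari, Tannaka duality and stable infinity-categories, J. Topol. 11 (2018); arXiv:1409.3321.

\bibitem[HA]{HA} J. Lurie, Higher Algebra, 2017.

\bibitem[DAG8]{DAG8} J. Lurie, Derived algebraic geometry VIII: Quasi-coherent sheaves and Tannaka duality theorems, preprint, 2011.

\bibitem[M]{M} A. Mathew, The Galois group of a stable homotopy theory, Adv. Math. 291 (2016).

\bibitem[MNN]{MNN} A. Mathew, N. Naumann and J. Noel, Nilpotence and descent in equivariant stable homotopy theory, Adv. Math. 305 (2017).

\bibitem[Maz]{Maz} C. Mazza, Schur functors and motives, K-Theory 33 (2004).

\bibitem[MS]{MS} J. Mundinger and S. Sahai, Tannakian reconstruction in derived algebraic geometry, arXiv:2608.00999.

\bibitem[NT]{NT} J. Nuiten and B. To\"en, $\Theta$-categories and Tannakian duality, preprint, 2025.

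\bibitem[S]{S} B. Sanders, The tensor triangular geometry of fully faithful functors, arXiv:2508.02105.

\bibitem[SS]{SS} V. Serganova and A. Sherman, Splitting quasireductive supergroups and volumes of supergrassmannians, preprint, 2022.

\bibitem[T]{T} B. Totaro, The Chow ring of a classifying space, Proc. Sympos. Pure Math. 67, Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
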